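\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm,array}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\G}{\mathrm{G}}
\newcommand{\Hg}{\mathrm{H}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\SFF}{\mathrm{I\!I}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\Nul}{\mathrm{Nul}}

\begin{document}

\title{The Morse Index of Two Quartic Minimal Hypersurfaces, by Hand}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ball, Madnick and Semmelmann used computer algebra to study the Laplace spectra of two homogeneous minimal hypersurfaces with four principal curvatures, $M^8 \subset S^9$ and $M^4 \subset S^5$. We give short proofs of their theorems that can be checked by hand, and we correct one value.

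The hypersurface $M^8$ has Morse index $275$ and nullity $35$, and its index is accounted for by the polynomials of degree at most three. The hypersurface $M^4$ has nullity $11$ and Morse index $49$, not $39$. On both, all Jacobi fields are rotational and some Laplace eigenvalues cannot be written in radicals.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Background and results}

The second variation of area of a closed two-sided minimal hypersurface $M^{n-1} \subset S^n$ is the quadratic form of the Jacobi operator
$$\mathcal{J} = -(\Delta + |\SFF|^2 + n-1).$$
The \emph{Morse index} $\Ind(M)$ counts the negative eigenvalues of $\mathcal J$, and the \emph{nullity} $\Nul(M)$ is the dimension of its kernel, the space of \emph{Jacobi fields}. If $\mathbf x$ is the position vector and $\mathbf n$ the unit normal, then each $K \in \so(n+1)$ gives a Jacobi field $\langle K\mathbf x, \mathbf n\rangle$. Such fields are called \emph{rotational}.

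Suppose that $M$ is homogeneous, hence one of the examples listed by Hsiang and Lawson \cite{HL}. If it has $g$ distinct principal curvatures, then $|\SFF|^2 = (g-1)(n-1)$. So $\Ind(M)$ is the number of eigenvalues of $-\Delta$ below $g(n-1)$, and $\Nul(M)$ is the multiplicity of $g(n-1)$. These numbers are classical for $g \leq 2$ (see \cite{Simons}), and Solomon \cite{Sol90} found them for $g=3$. The first examples with $g=4$ were treated by Ball, Madnick and Semmelmann \cite{BMS}. We reprove their three theorems, with a correction to the second.

\begin{thm}\label{thm:A}
The $\SO(5)$-invariant minimal isoparametric hypersurface $M^8 \subset S^9$ satisfies $\Ind(M) = 275$ and $\Nul(M) = 35$. All of its Jacobi fields are rotational.
\end{thm}

\begin{thm}\label{thm:B}
The $(\SO(3)\times\SO(2))$-invariant minimal isoparametric hypersurface $M^4 \subset S^5$ satisfies $\Ind(M) = 49$ and $\Nul(M) = 11$. All of its Jacobi fields are rotational.
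\end{thm}

\begin{rmk}
The index of $M^4$ is given as $39$ in \cite[Theorem 1.2]{BMS}, and that statement is false. The final table of eigenvalues there omits an eigenvalue $\lambda \approx 10.26$ of multiplicity $10$. Remark \ref{rmk:missing} confirms the omission in two further ways.
\end{rmk}

\begin{thm}\label{thm:C}
Each of $M^8$ and $M^4$ has Laplace eigenvalues that cannot be expressed in radicals over $\mathbb{Q}$.
\end{thm}

The bottom of the spectrum is understood much more generally. Mut\={o}, Ohnita and Urakawa \cite{MOU} and Kotani \cite{Kot} computed the first eigenvalue of many homogeneous examples by representation theory. Tang and Yan \cite{TY} proved that it equals $n-1$ on every minimal isoparametric hypersurface. For $g=4$, Solomon \cite{Sol92} obtained the eigenvalue $2(n-1)$ from quadratic forms, and Ge and Yang \cite{GY} recently showed that it is the second positive one. The index requires the spectrum up to $4(n-1)$.

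\subsection{Method}

The proof in \cite{BMS} constructs polynomial generators for the highest weight functions on $M$, proves that suitable monomials are independent, and computes products of their gradients with moving frames. A computer then finds the eigenvalues in each representation allowed by a comparison with the normal metric; for $M^8$ there are twenty of these. We need none of these constructions. For $M^8$ the argument has three steps.

\begin{enumerate}
\item On each representation, $-\Delta$ is a combination of four $\su(2)$ Casimir operators.
\item One operator inequality and three matrices of size at most $3$ give $\Ind + \Nul \leq 310$.
\item Wirtinger's inequality on the great circles normal to $M$ shows that all polynomials of degree at most three decrease area. This gives $\Ind \geq 275$, while rotations give $\Nul \geq 35$.
\end{enumerate}

Since $275+35=310$, no eigenvalue has to be computed. For $M^4$, Step 1 already produces explicit tridiagonal matrices, and we count their eigenvalues directly.

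The formula behind Step 1 is standard, and is the approach of \cite{MU,MOU}. Step 2 sharpens the Casimir comparison of \cite[Theorem 2.3]{BMS}. Normal geodesics are used in \cite{TY,GY} to bound eigenvalues from below, whereas Step 3 uses them to bound eigenvalues from above. The idea of proving Theorem \ref{thm:C} by exhibiting a non-solvable quintic comes from \cite{BMS}. No result of \cite{BMS} is used in our proofs.

\subsection{Outlook}

Solomon's indices for $g=3$ are $20$, $44$, $119$ and $377$. These are the dimensions of the spaces of polynomials of degree less than $g$ on the ambient spheres. The hypersurface $M^8$ follows the same pattern, but $M^4$ does not, since the corresponding dimension is $77$. It would be interesting to know which other examples follow it.

\medskip

\noindent\textbf{Conventions:}
\begin{itemize}
\item The operator $-\Delta$ is non-negative. Eigenvalues are counted with multiplicity, and all invariant measures have total mass $1$.
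\item Throughout,
$$a = \csc^2\tfrac{\pi}{8} = 4+2\sqrt2, \qquad b = \sec^2\tfrac{\pi}{8} = 4-2\sqrt2.$$
Thus $a+b=8$, $a>5b$ and $1<b<2$. Also $(\cos\frac\pi8 - \sin\frac\pi8)^2 = 2/a$ and $(\cos\frac\pi8 + \sin\frac\pi8)^2 = 2/b$.
\item The textbook facts (R1)--(R5) are stated in the Appendix.
\end{itemize}

\section{Preliminaries}

In \S\ref{sec:method} we reduce the Laplacian of an orbit to linear algebra, and in \S\ref{sec:bounds} we recall how to count eigenvalues. The arithmetic in \S\ref{sec:quintics} is needed only for Theorem \ref{thm:C}.

\subsection{The method}\label{sec:method}

Let a compact connected group $\G$ act orthogonally on $\R^{n+1}$, and let $M = \G x_0$ be an orbit with stabilizer $\Hg$.

\begin{prop}\label{prop:laplace}
Choose $Z_i \in \mathfrak g$ so that the vectors $Z_i x_0$ form an orthonormal basis of $T_{x_0}M$, and suppose that $A = -\sum Z_i^2$ commutes with $\Hg$. Then the spectrum of $-\Delta$ consists of the eigenvalues of $A$ on the fixed spaces $V^{\Hg}$, where $V$ runs over the irreducible unitary representations of $\G$. Each is repeated $\dim V$ times.
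\end{prop}

\begin{proof}
Lift a function $f$ on $M$ to $\tilde f(g) = f(gx_0)$, and regard the $Z_i$ as left-invariant vector fields. The vectors $gZ_ix_0$ are an orthonormal basis at $gx_0$, so
$$\int_M \nabla f\cdot\nabla\phi = \sum_i\int_\G (Z_i\tilde f)(Z_i\tilde\phi) = \int_\G (A\tilde f)\,\tilde\phi .$$
Since $A \tilde f$ is right $\Hg$-invariant, it is the lift of $-\Delta f$. By the Peter--Weyl theorem, $L^2(M;\C) = \bigoplus_V V^{\Hg}\otimes V^*$, where $v\otimes\varphi$ lifts to $g\mapsto\varphi(gv)$. The operator $A$ sends this function to $g \mapsto \varphi(gAv)$.
\end{proof}

\subsection{Eigenvalue bounds}\label{sec:bounds}

We use the min-max principle in the following form. If a Hermitian operator satisfies $A>\kappa$ on a subspace of codimension $r$, then at most $r$ of its eigenvalues are $\leq\kappa$.

The \emph{couplings} $w_1,w_2,\ldots$ of a Hermitian tridiagonal matrix are the squared moduli of its superdiagonal entries. Together with the diagonal entries $d_1,d_2,\ldots$, they determine the characteristic polynomial. The matrix is positive definite if the \emph{pivots} $\delta_1=d_1$, $\delta_{i+1}=d_{i+1}-w_i/\delta_i$ are all positive.

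\subsection{Two quintics}\label{sec:quintics}

Let $B(t,\mu,\nu)$ denote a Hermitian tridiagonal matrix with couplings $(\mu,\nu,\nu,\mu)$ and diagonal
$$\bigl(-4-2\sqrt2\,t,\ \ 2-\sqrt2\,t,\ \ 4,\ \ 2+\sqrt2\,t,\ \ -4+2\sqrt2\,t\bigr).$$

\begin{lem}\label{lem:quintic}
No eigenvalue of $B(5,32,72)$ or of $B(6,14,45)$ is expressible in radicals.
\end{lem}

\begin{proof}
Put $R=s^2+2s+4t^2-\mu-8$. The two corner $2\times2$ blocks of $s-B$ have determinants $R\pm3\sqrt2\,ts$. Expanding along the middle row gives
$$\det(s-B)=(s-4)(R^2-18t^2s^2)-2\nu\bigl((s+4)R-12t^2s\bigr).$$
The two characteristic polynomials are therefore
\begin{align*}
\chi_1&=s^5-486s^3+680s^2+36048s-48960,\\
\chi_2&=s^5-506s^3+1548s^2+40112s-103456.
\end{align*}
They have the following factorizations into distinct irreducibles:
\begin{align*}
\chi_1&\equiv s(s-2)(s+2)(s^2-2) \pmod 5,\\
\chi_2&\equiv (s-2)(s-4)(s^3-s^2+5s+4) \pmod 7.
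\end{align*}
By Dedekind's theorem, the degrees in such a factorization are the cycle type of an element of the Galois group. So the groups contain a transposition and a $3$-cycle, respectively. A transitive subgroup of $\mathrm S_5$ with such an element contains $\mathrm A_5$. It thus suffices to show that $\chi_1$ and $\chi_2$ are irreducible over $\mathbb Z$.

\emph{Linear factors.} Modulo $7$, the values of $\chi_1$ at $0,\ldots,6$ are $5,2,6,2,5,5,3$, so $\chi_1$ has no integer root. The roots of $\chi_2$ are real and their squares sum to $1012$. An integer root therefore has modulus less than $32$, and it divides $103456=2^5\cdot53\cdot61$. It must also be $4$ modulo $5$, and $2$ or $4$ modulo $7$. This leaves only $s=4$, and $\chi_2(4)=50400$.

\emph{Quadratic factors.} The remainder of $s^5+c_3s^3+c_2s^2+c_1s+c_0$ on division by $s^2-\alpha s-\beta$ is $r_1s+r_0$, where
\begin{align*}
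r_1&=\beta^2+(3\alpha^2+c_3)\beta+\alpha^4+c_3\alpha^2+c_2\alpha+c_1,\\
r_0&=\beta(\alpha^3+2\alpha\beta+c_3\alpha+c_2)+c_0.
\end{align*}
Solving the quadratic equation $r_1=0$ for each residue $\alpha$ gives:
$$\begin{array}{|c|c|c|}\hline
 & \text{all $(\alpha,\beta)$ with } r_1=0 & \text{values of } r_0\\ \hline\hline
\chi_1 \bmod 7 & (2,1),(2,4),(4,0),(4,4),(5,0),(5,5) & 5,4,5,2,5,5\\ \hline
\chi_2 \bmod 5 & (1,0),(1,3),(2,0),(2,4),(3,1),(3,3) & 4,1,4,4,2,4\\ \hline
\end{array}$$
The remainder never vanishes, so neither polynomial has a quadratic factor.
\end{proof}

\section{The $\SO(5)$-Invariant Minimal Hypersurface in $S^9$}

\subsection{The minimal hypersurface $M\subset S^9$}

Let $\G=\SO(5)$ act by conjugation on $\mathfrak g=\R^{10}$, with inner product $\langle X,Y\rangle=-\frac12\mathrm{tr}(XY)$. Let $Y_1,Y_2$ be the unit generators of the rotations in the $(1,2)$- and $(3,4)$-planes. They span the Lie algebra $\mathfrak t$ of a maximal torus $\T$. In the dual basis, the positive roots are $\varepsilon_1$, $\varepsilon_2$ and $\varepsilon_1\pm\varepsilon_2$. Put
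$$h(\theta)=\cos\theta\,Y_1+\sin\theta\,Y_2,\qquad x_0=h(\tfrac\pi8).$$
The hypersurface $M$ is the orbit of $x_0$, and the stabilizer is $\T$. Its Jacobi operator is $-\Delta-32$.

\subsection{The Laplacian on isotypical summands (Step 1)}

Let $V=V(m,\ell)$ be the irreducible representation with highest weight $m\varepsilon_1+\ell\varepsilon_2$, where $m\geq\ell\geq0$ are integers.

The root plane of a positive root $\alpha$ has an orthonormal basis $X_\alpha,X'_\alpha$ with $[Y,X_\alpha]=\alpha(Y)X'_\alpha$ and $[Y,X'_\alpha]=-\alpha(Y)X_\alpha$ for $Y\in\mathfrak t$. These two elements generate a subalgebra $\su(2)_\alpha$. Let $J_\alpha$ be its Casimir operator, normalized to equal $j(j+1)$ in spin $j$. On $V^\T$ only integer spins occur, and $-X_\alpha^2-X_\alpha'^2=|\alpha|^2J_\alpha$.

Apply Proposition \ref{prop:laplace} to the elements $X_\alpha/\alpha(x_0)$ and $X'_\alpha/\alpha(x_0)$. It gives $A=\sum_{\alpha>0}|\alpha|^2\alpha(x_0)^{-2}J_\alpha$ on $V^\T$. We name the operators of the short and long roots
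$$S=J_{\varepsilon_2},\qquad S'=J_{\varepsilon_1},\qquad L=J_{\varepsilon_1-\varepsilon_2},\qquad L'=J_{\varepsilon_1+\varepsilon_2}.$$
Then
\begin{equation}\label{eq:A}
A=a(S+L)+b(S'+L').
\end{equation}
By (R1), the Casimir operator of $\G$ acts on $V^\T$ as
\begin{equation}\label{eq:cas}
S+S'+2L+2L'=c:=m(m+3)+\ell(\ell+1).
\end{equation}
Eliminating $S'$, we obtain
\begin{equation}\label{eq:key}
A=b(c+3L-L')+(a-5b)L+(a-b)S.
\end{equation}

The long roots generate $\so(4)$. By the branching rule (R2), $V^\T$ has an orthonormal basis $v_{j,k}$, indexed by the integers $j,k\geq0$ with
\begin{equation}\label{eq:range}
|j-k|\leq\ell\leq j+k\leq m,
\end{equation}
such that $Lv_{j,k}=j(j+1)v_{j,k}$ and $L'v_{j,k}=k(k+1)v_{j,k}$.

\begin{lem}\label{lem:entries}
In this basis the diagonal entries of $A$ are
$$\langle Av_{j,k},v_{j,k}\rangle=4c-b\,j(j+1)-a\,k(k+1).$$
If $\ell=m$, so that $j+k=m$, then $A$ is tridiagonal, and the coupling between $v_{j,k}$ and $v_{j+1,k-1}$ is $32(j+1)^2k^2$.
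\end{lem}

\begin{proof}
The Weyl reflection exchanging $\varepsilon_1$ and $\varepsilon_2$ is represented in $\SO(4)$. It therefore preserves the line of $v_{j,k}$, and it conjugates $S$ to $S'$. So $S$ and $S'$ have the same diagonal entries, which equal $\frac c2-j(j+1)-k(k+1)$ by \eqref{eq:cas}. Substituting in \eqref{eq:A} proves the first claim.

By (R4), $V(m,m)$ is the space of forms of degree $2m$ in variables $\xi_1,\eta_1$ of weights $\pm\frac12(\varepsilon_1-\varepsilon_2)$ and $\xi_2,\eta_2$ of weights $\pm\frac12(\varepsilon_1+\varepsilon_2)$. Put $u=\xi_1\eta_1$ and $w=\xi_2\eta_2$. Then $v_{j,k}$ is a multiple of $u^jw^k$. The standard raising and lowering operators of $\su(2)_{\varepsilon_2}$ are
$$E=\xi_2\partial_{\xi_1}-\eta_1\partial_{\eta_2},\qquad F=\xi_1\partial_{\xi_2}-\eta_2\partial_{\eta_1}.$$
On $V^\T$ we have $S=FE=(u-w)D-uwD^2$, where $D=\partial_u-\partial_w$. Hence
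$$S(u^jw^k)=(m+2jk)\,u^jw^k-k^2u^{j+1}w^{k-1}-j^2u^{j-1}w^{k+1}.$$
By \eqref{eq:key}, $A-4\sqrt2\,S$ is diagonal. The product of two opposite off-diagonal entries does not change when the basis vectors are rescaled, so the second claim follows.
\end{proof}

\subsection{An upper bound (Step 2)}

\begin{prop}\label{prop:upper}
We have $\Ind(M)+\Nul(M)\leq310$.
\end{prop}

\begin{proof}
Let $N(m,\ell)$ be the number of eigenvalues $\leq32$ of $A$ on $V(m,\ell)^\T$. The operator $c+3L-L'$ is diagonal. By \eqref{eq:range} we have $\ell(\ell+1)\geq(k-j)(k-j+1)$ and $k\leq m-j$, so its value on $v_{j,k}$ is at least
$$m(m+3)+2j(2j+1-k)\ \geq\ m(m+3)+2j(3j+1-m).$$
If $m\leq4$, the last term is non-negative for every integer $j \geq 0$. If $m\geq5$, the whole expression is at least $m(m+3)-\frac16(m-1)^2>28$. As $a>5b$, equation \eqref{eq:key} yields
\begin{equation}\label{eq:main}
A\ \geq\ b\min\{m(m+3),\,28\}+(a-b)S.
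\end{equation}

\emph{Case $m\geq4$.} Here $A\geq28b=112-56\sqrt2>32$, because $\sqrt2<\frac{10}7$. So $N=0$.

\emph{Case $m=3$.} On the orthogonal complement of $\ker S$ we have $S\geq2$, and hence
$$A\geq18b+2(a-b)=72-28\sqrt2>32.$$
Thus $N\leq\dim\ker S$. The kernel of $S$ in $V^\T$ consists of the vectors fixed by $\SO(2)\times\SO(3)$. By (R3), $N(3,0)=N(3,2)=0$, while $N(3,1)$ and $N(3,3)$ are at most $1$.

\emph{Case $m=2$.} For $\ell=0,1,2$ the space $V^\T$ has dimension $2,3,3$. We apply Lemma \ref{lem:entries}.
\begin{itemize}
\item For $\ell=0$, the diagonal entry at $v_{0,0}$ is $40$. So $N\leq1$.
\item For $\ell=1$, the diagonal entry at $v_{1,0}$ is $40+4\sqrt2$. So $N\leq2$.
\item For $\ell=2$, the block of $A-32$ on $v_{1,1},v_{2,0}$ has diagonal $(16,\,8+12\sqrt2)$ and coupling $128$. It is positive definite, so $N\leq1$.
\end{itemize}

\emph{Case $m\leq1$.} We use the trivial bound $N\leq\dim V^\T$.

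With the dimensions from (R1), the representations that can contribute are:
$$\begin{array}{|c||c|c|c|c|c|c|c|c|}\hline
(m,\ell)&(0,0)&(1,0)&(1,1)&(2,0)&(2,1)&(2,2)&(3,1)&(3,3)\\ \hline
\dim V&1&5&10&14&35&35&81&84\\ \hline
N\leq&1&1&2&1&2&1&1&1\\ \hline
\end{array}$$
The total is $1+5+20+14+70+35+81+84=310$.
\end{proof}

\subsection{Cubic polynomials (Step 3)}

Let $\mathcal H_d$ be the space of real spherical harmonics of degree $d$ on $S^9$. The restrictions to $S^9$ of polynomials of degree at most three form the space
$$\mathcal P=\mathcal H_0\oplus\mathcal H_1\oplus\mathcal H_2\oplus\mathcal H_3,\qquad\dim\mathcal P=1+10+54+210=275.$$

\begin{prop}\label{prop:lower}
Every non-zero $P\in\mathcal P$ satisfies $\int_M(|\nabla P|^2-32P^2)<0$, where $\nabla$ is the gradient on $M$. Consequently, $\Ind(M)\geq275$.
\end{prop}

\begin{proof}
Define $\hat P(g,\theta)=P(\Ad_gh(\theta))$, a trigonometric polynomial of degree at most $3$ in $\theta$. A prime will denote $\partial/\partial\theta$, and $(\cdot,\cdot)$ the inner product of $L^2(\G\times S^1)$. The great circles $\theta\mapsto\Ad_gh(\theta)$ cover $S^9$, so $P\mapsto\hat P$ is injective.

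The points $h(\theta_r)$ with $\theta_r=\frac\pi8+\frac{r\pi}4$, $r=0,\ldots,7$, form the Weyl orbit of $x_0$. Thus each circle crosses $M$ orthogonally at the vertices of a regular octagon. Since $M$ is minimal, at these vertices we have
$$\Delta_MP=\Delta_{S^9}P-\hat P''.$$
For each $r$, the map $g\mapsto\Ad_gh(\theta_r)$ carries Haar measure to the volume of $M$. Moreover, the mean of a trigonometric polynomial of degree at most $7$ over the octagon equals its mean over the circle. For $P\in\mathcal H_d$ with $d \leq 3$ and $Q\in\mathcal P$, it follows that
\begin{equation}\label{eq:octagon}
\int_MPQ=(\hat P,\hat Q),\qquad\int_M\nabla P\cdot\nabla Q=d(d+8)(\hat P,\hat Q)-(\hat P',\hat Q').
\end{equation}
Exchanging $P$ and $Q$ in the second identity shows that harmonics of different degrees are orthogonal for $(\cdot,\cdot)$. So for $P=P_0+P_1+P_2+P_3$ with $P_d\in\mathcal H_d$,
$$\int_M(|\nabla P|^2-32P^2)=-32\|\hat P_0\|^2-23\|\hat P_1\|^2-12\|\hat P_2\|^2+\|\hat P_3\|^2-\|\hat P'\|^2.$$
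The part of $\hat P$ with odd frequencies is $\hat P_1+\hat P_3$. Wirtinger's inequality gives
$$\|\hat P'\|^2\geq\|\hat P_1'+\hat P_3'\|^2\geq\|\hat P_1+\hat P_3\|^2\geq\|\hat P_3\|^2.$$
Hence the integral is non-positive. If it vanishes, then $P$ is a homogeneous harmonic cubic and $\hat P$ has no terms of frequency $3$.

We show that this forces $P=0$. Put $z=Y_1-iY_2$, so that $h(\theta)=\frac12(e^{i\theta}z+e^{-i\theta}\bar z)$. The coefficient of $e^{3i\theta}$ in $\hat P$ is $\frac18P(\Ad_gz)$. It vanishes for all $g\in\SO(5)$, so $P$ vanishes on the orbit of $z$ under $\C^*\times\SO(5,\C)$. No root vanishes at $z$, so this orbit has complex dimension $1+8=9$. It is therefore dense in the irreducible quadric $\{y \in \C^{10} : \sum y_i^2=0\}$, which contains it. Thus $\sum y_i^2$ divides $P$, and a harmonic polynomial with this property is zero.
\end{proof}

\subsection{The index and nullity}

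\begin{proof}[Proof of Theorem \ref{thm:A}]
The complexification of $\so(10)=\Lambda^2\mathfrak g$ contains a highest weight vector of weight $2\varepsilon_1+\varepsilon_2$, namely the wedge product of the root vectors of $\varepsilon_1+\varepsilon_2$ and $\varepsilon_1$. As $\dim V(2,1)=35$, we have $\so(10)=\mathfrak g\oplus U$ with $U$ irreducible of dimension $35$. The equivariant map $K\mapsto\langle K\mathbf x,\mathbf n\rangle$ is non-zero and vanishes on $\mathfrak g$, so it is injective on $U$. The rotational Jacobi fields therefore form a space of dimension $35$. By Propositions \ref{prop:upper} and \ref{prop:lower},
$$275+35\leq\Ind(M)+\Nul(M)\leq310.$$
So $\Ind(M)=275$ and $\Nul(M)=35$, and there are no other Jacobi fields.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C} for $M^8$]
On $V(4,4)^\T$ we have $c=48$. By Lemma \ref{lem:entries}, the matrix of $\frac14A-32$ in the basis $v_{0,4},\ldots,v_{4,0}$ is $B(5,32,72)$. Now apply Lemma \ref{lem:quintic}.
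\end{proof}

\section{The $(\SO(3)\times\SO(2))$-Invariant Minimal Hypersurface in $S^5$}

\subsection{The minimal hypersurface $M\subset S^5$}

Let $\G=\SO(3)\times\SO(2)$ act on $\R^6=\R^3\otimes\R^2$. Write $e_{ij}=e_i\otimes e_j$, and let $M$ be the orbit of
$$x_0=\cos\tfrac\pi8\,e_{11}+\sin\tfrac\pi8\,e_{22}.$$
The unit normal at $x_0$ is $-\sin\frac\pi8\,e_{11}+\cos\frac\pi8\,e_{22}$, and the Jacobi operator is $-\Delta-16$.

Let $X_1,X_2,X_3$ generate the rotations about the axes of $\R^3$, and let $Z$ generate the rotations of $\R^2$. The stabilizer $\Hg$ has order two and is generated by $\exp\pi(X_3+Z)$. The tangent vectors
\begin{align*}
X_1x_0&=\sin\tfrac\pi8\,e_{32}, & \tfrac12(Z+X_3)x_0&=\tfrac12(\cos\tfrac\pi8-\sin\tfrac\pi8)(e_{12}+e_{21}),\\
X_2x_0&=-\cos\tfrac\pi8\,e_{31}, & \tfrac12(Z-X_3)x_0&=\tfrac12(\cos\tfrac\pi8+\sin\tfrac\pi8)(e_{12}-e_{21})
\end{align*}
are orthogonal. Those in the first row have squared length $1/a$, and those in the second have squared length $1/b$.

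\subsection{The Laplacian on isotypical summands (Step 1)}

The irreducible representations $V_{p,q}$ are indexed by integers $p\geq0$ and $q$. Here $\SO(3)$ acts with spin $p$, the operator $iZ$ acts as $q$, and $\dim V_{p,q}=2p+1$. Put $L_k=iX_k$. Proposition \ref{prop:laplace} gives
\begin{equation}\label{eq:A4}
A=aL_1^2+bL_2^2+\tfrac a4(q+L_3)^2+\tfrac b4(q-L_3)^2.
\end{equation}
The space $V_{p,q}^\Hg$ is spanned by the unit eigenvectors $\psi_m$ of $L_3$ whose eigenvalues satisfy $|m|\leq p$ and $m\equiv q\pmod2$. In the notation of (R5),
$$aL_1^2+bL_2^2=4\bigl(p(p+1)-L_3^2\bigr)+\sqrt2\,(L_+^2+L_-^2).$$
So $A$ is tridiagonal, with
\begin{equation}\label{eq:tri}
\begin{aligned}
\langle A\psi_m,\psi_m\rangle&=4p(p+1)-3m^2+(\sqrt2\,q+m)^2,\\
|\langle A\psi_{m-1},\psi_{m+1}\rangle|^2&=2(p^2-m^2)\bigl((p+1)^2-m^2\bigr).
\end{aligned}
\end{equation}
These data are unchanged by $(q,m)\mapsto(-q,-m)$, so we may assume $q\geq0$.

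\subsection{Excluding large representations (Step 2)}

\begin{prop}\label{prop:large}
If $p\geq3$, then $A>16$ on $V_{p,q}^\Hg$.
\end{prop}

\begin{proof}
Suppose first that $p\geq4$. Replacing $aL_1^2$ by $bL_1^2$ in \eqref{eq:A4} bounds $A$ below by a diagonal operator. With $j=\frac12(q+m)$, its value on $\psi_m$ is
$$b\,p(p+1)+8j^2-2bjm\ \geq\ b\,p(p+1)-\tfrac18b^2p^2\ >\ b\bigl(\tfrac34p^2+p\bigr)>16.$$

For $p=3$, the diagonal entries of $A-16$ are $32-3m^2+(\sqrt2\,q+m)^2$. If $q$ is even, they are at least $(20,32,20)$ and the couplings are $(240,240)$. The pivots of this lower bound are $20,20,8$.

If $q\geq1$ is odd, then $(\sqrt2\,q-3)^2\geq(3\sqrt2-3)^2>\frac32$. In the order $m=3,1,-1,-3$, the diagonal entries are then at least $(24,34,29,\frac{13}2)$, and the couplings are $(120,288,120)$. The first three pivots of this lower bound are $24$, $29$ and $29-\frac{288}{29}>19$. The last exceeds $\frac{13}2-\frac{120}{19}>0$.
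\end{proof}

\subsection{The index and nullity}

\begin{proof}[Proof of Theorem \ref{thm:B}]
By Proposition \ref{prop:large} we need only consider $p\leq2$. For $p=0$ and $q$ odd, the fixed space is zero. When the matrix \eqref{eq:tri} has size $1$ or $2$, its eigenvalues are
$$\begin{array}{llll}
p=0,\ q\text{ even}: & 2q^2, &\quad p=1,\ q\text{ odd}: & 6+2q^2\pm\sqrt{8q^2+8},\\[2pt]
p=1,\ q\text{ even}: & 8+2q^2, &\quad p=2,\ q\text{ odd}: & 22+2q^2\pm\sqrt{8q^2+72}.
\end{array}$$
Each of these increases with $q\geq0$.

There remains the case $p=2$, $q$ even. Here $A-16$ has couplings $(48,48)$ and diagonal $(2q^2-4\sqrt2\,q,\ 2q^2+8,\ 2q^2+4\sqrt2\,q)$, so
$$\det(A-16)=8q^2(q^4-4q^2-56).$$
For $q=0$ the eigenvalues of $A$ are $16$ and $20\pm4\sqrt7$. For $q\geq2$ the lower right $2\times2$ block of $A-16$ is positive definite. So at most one eigenvalue is non-positive, and the determinant decides its sign. The determinant is negative for $q=2$ and positive for $q\geq4$. Thus the only contribution with $q \geq 2$ is one eigenvalue $\lambda<16$, at $q=2$.

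The eigenvalues of $-\Delta$ in $[0,16]$ are therefore as follows.
$$\begin{array}{|c|l|c|}\hline
\text{Eigenvalue}&(p,q)&\text{Multiplicity}\\ \hline\hline
0&(0,0)&1\\ \hline
4&(1,\pm1)&6\\ \hline
8&(0,\pm2),\ (1,0)&5\\ \hline
20-4\sqrt7&(2,0)&5\\ \hline
\lambda&(2,\pm2)&10\\ \hline
12&(1,\pm1)&6\\ \hline
24-4\sqrt5&(1,\pm3),\ (2,\pm1)&16\\ \hline\hline
16&(1,\pm2),\ (2,0)&11\\ \hline
\end{array}$$
Hence $\Ind(M)=1+6+5+5+10+6+16=49$ and $\Nul(M)=11$.

Finally, $\so(6)=\Lambda^2(\R^3\otimes\R^2)$ contains the irreducible real summands
$$\Sym^2_0\R^3\otimes\Lambda^2\R^2\qquad\text{and}\qquad\Lambda^2\R^3\otimes\Sym^2_0\R^2,$$
of dimensions $5$ and $6$. At $x_0$ we have $\mathbf x\wedge\mathbf n=e_{11}\wedge e_{22}$, which has a non-zero component in each. By Schur's lemma, $K\mapsto\langle K\mathbf x,\mathbf n\rangle$ is injective on their sum. So the rotational fields fill the $11$-dimensional kernel of $\mathcal J$.
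\end{proof}

\begin{rmk}\label{rmk:missing}
The table in \cite{BMS} has no entry of type $(2,\pm2)$, and otherwise agrees with ours. By \eqref{eq:tri}, the missing eigenvalue $\lambda\approx10.26$ is the least root of
$$s^3-80s^2+1888s-12032.$$
The formulas of \cite[Proposition 4.8]{BMS}, with $p=r=1$, give this same characteristic polynomial for $-\Delta$.

One can also see directly that such an eigenvalue exists. Let $\zeta$ and $\nu$ be the products of $\mathbf x$ and $\mathbf n$ with the null vector $(e_1+ie_2)\otimes(e_1+ie_2)$. Then $\Delta\zeta=-4\zeta$ and $\nabla\zeta\cdot\nabla\zeta=-\zeta^2-\nu^2$, so
$$-\Delta(\zeta^2)=10\zeta^2+2\nu^2.$$
The normal $\mathbf n$ maps $M$ equivariantly onto $M$, so $\nu^2$ and $\zeta^2$ have the same $L^2$ norm. Thus $\zeta^2$, which is of type $(2,\pm2)$, has Rayleigh quotient at most $12$.
\end{rmk}

\begin{proof}[Proof of Theorem \ref{thm:C} for $M^4$]
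By \eqref{eq:tri}, the matrix of $\frac14A-34$ on $V_{4,6}^\Hg$ is $B(6,14,45)$. Now apply Lemma \ref{lem:quintic}.
\end{proof}

\section*{Appendix: Representation theory}

We list the standard facts used above. General references are \cite{Knapp,Hel}.

\begin{enumerate}
\item[(R1)] For the inner product $-\frac12\mathrm{tr}(XY)$, the Casimir operator of $\SO(5)$ acts on $V(m,\ell)$ as $m(m+3)+\ell(\ell+1)$. By Weyl's formula,
$$\dim V(m,\ell)=\tfrac16(2m+3)(2\ell+1)(m+\ell+2)(m-\ell+1).$$

\item[(R2)] The restriction of $V(m,\ell)$ to $\SO(4)$ is the multiplicity-free sum of the representations with integral highest weights $(n_1,n_2)$ such that $m\geq n_1\geq\ell\geq|n_2|$ \cite[Chapter IX]{Knapp}. Such a summand has spins $j=\frac12(n_1-n_2)$ and $k=\frac12(n_1+n_2)$. Its zero weight space is a line if $j$ and $k$ are integers, and is zero otherwise.

\item[(R3)] The vectors in $V(m,\ell)$ fixed by $\SO(2)\times\SO(3)$ form a line if $m-\ell$ is even, and the zero space if $m-\ell$ is odd. This is the Cartan--Helgason theorem \cite[Chapter V, Theorem 4.1]{Hel} for the Grassmannian of oriented $2$-planes in $\R^5$.

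\item[(R4)] Under the isomorphism $\so(5,\C)\cong\mathfrak{sp}(4,\C)$, we have $V(m,m)\cong\Sym^{2m}\C^4$. The weights of $\C^4$ are $\frac12(\pm\varepsilon_1\pm\varepsilon_2)$.

\item[(R5)] The spin $p$ representation of $\SO(3)$ has an orthonormal basis $\psi_{-p},\ldots,\psi_p$ with $L_3\psi_m=m\psi_m$, and $L_1^2+L_2^2+L_3^2=p(p+1)$. The operators $L_\pm=L_1\pm iL_2$ are adjoint to each other, and
$$L_+\psi_m=\sqrt{(p-m)(p+m+1)}\;\psi_{m+1}.$$
\end{enumerate}

\end{document}
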